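# Quantitative Controller Synthesis for Consumption Markov Decision Processes and Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** A consumption Markov decision process (CMDP) models a stochastic system powered by a battery, which is drained by actions and refilled in designated states. Blahoudek et al. synthesized controllers for almost-sure objectives in polynomial time and left quantitative objectives open. Since the capacity is written in binary, exact optimization is EXPTIME-hard. We give fully polynomial approximation schemes for the probability of a Büchi objective, the expected time or consumption needed to reach a target, the discounted payoff, and the mean payoff. The controllers respect the given capacity on every run and are described by polynomially many thresholds on the battery level. For two-player stochastic consumption games, we obtain quasi-polynomial schemes for reachability and discounted payoff.

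## 1 Introduction

A controller for a battery-powered system must keep the battery from running out. Among the controllers that do so, a designer wants one that completes the mission with the highest probability, in the shortest time, or at the lowest running cost. This paper shows how to find a nearly optimal one efficiently.

*Consumption Models.* In a consumption model [8], every action uses a non-negative amount of a resource, and *reload states* restore the resource to a capacity $\mathit{cap}$. Blahoudek et al. [5] introduced the probabilistic version and solved almost-sure Büchi objectives in time polynomial in the size of the model and in $\log \mathit{cap}$. Their controllers are *counter selectors*: in each state, the resource levels are split into intervals, and each interval is assigned an action. They named quantitative analysis and stochastic games as open directions. The mean-payoff problem for CMDPs had been posed earlier in [9].

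*Limitations of Current Approaches.* A qualitative objective is described by one number per state, the least sufficient level. An optimal probability or cost can take a different value at each of the exponentially many levels. Adding the level to the state therefore gives an exponential algorithm, and coarsening the unit of consumption changes which routes are feasible. Reloads add a second obstacle. A run may make exponentially many trips between reload states, so an inverse-polynomial additive error per trip gives no guarantee overall.

*Our Contribution.* As in [5], we consider *decreasing* CMDPs, in which every cycle consumes something. A strategy is *safe* if it never exhausts the resource.

**Theorem 1.** *Consider a decreasing CMDP with an initial configuration that admits a safe strategy, and let $\varepsilon,\tau\in(0,\frac12]$. For each objective below, let $\mathrm{opt}$ be the optimum over all safe strategies. In time polynomial in the size of the input, $1/\varepsilon$ and $\log(1/\tau)$, one can compute a safe counter selector with the following guarantee.*

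*(a) **Büchi and reachability.** The objective holds with probability at least $(1-\varepsilon)\,\mathrm{opt}$, and it fails with probability at most $(1+\varepsilon)(1-\mathrm{opt})+\tau$.*

*(b) **Expected cost.** For non-negative integer costs such that every cycle has positive cost, the expected cost of reaching a target set is at most $(1+\varepsilon)\,\mathrm{opt}$.*

*(c) **Discounted and mean payoff.** For rewards in $[0,1]$, the expected payoff is at least $\mathrm{opt}-\varepsilon\min(\mathrm{opt},1-\mathrm{opt})-\tau$. The discount factor is given in binary.*

*The mean-payoff guarantee also holds subject to any satisfiable almost-sure Büchi constraint, if the selector may randomize.*

In a *stochastic consumption game*, an adversary also influences the transitions.

**Theorem 2.** *In decreasing stochastic consumption games, the guarantees of Theorem 1 for reachability and discounted payoff can be achieved against every adversary in time $2^{O(\log^2 m)}$. Here $m$ is the input size plus $1/\varepsilon+\log(1/\tau)$.*

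*Significance.* Only the objective is approximated. The controller uses the same battery as the optimal one and never exhausts it. If exhaustion should merely count as failure, one adds a free action leading to a safe trap. Part (b) covers expected time and expected consumption. Applied to one minus a cost, part (c) approximates running costs within a factor $1+\varepsilon$, up to an exponentially small additive term. Part (a) extends to $\omega$-regular properties given by suitable limit-deterministic automata [22].

Approximation is unavoidable. With unit consumptions and a trap, a CMDP expresses reachability within a binary horizon, for which recognizing an optimal first action is EXPTIME-complete [4]. A chain of fair coins with different consumptions counts knapsack solutions, so a running time polynomial in $\log(1/\varepsilon)$ would imply $\mathrm{FP}=\#\mathrm P$. Moreover, exactly optimal selectors can have exponential size (Section 2).

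*Related Work.* The closest work is [5] and its journal version [6], which adds heuristics for the expected time to reach a target. Mean payoff in non-probabilistic consumption systems is treated in [9]. The algorithms for energy-utility quantiles [2] and for mean payoff in energy MDPs [10] are pseudo-polynomial. Exact budget problems are studied in [15], and interval-based strategies for one-counter MDPs in [1]. To our knowledge, no polynomial-time approximation scheme was known for CMDPs under any of the objectives in Theorem 1.

We borrow several ideas. Rounding monotone value functions to a geometric scale underlies the approximation schemes for dynamic programs with polynomially many stages [16] and for counting knapsack solutions [13]. Replacing many small increments by rare large ones is the idea of Morris's counter [19]. The ellipsoid method was used with approximate separation in [18]. Lemma 7 is a form of the known stability of Markov models under relative perturbations of their probabilities [20, 23]. Lemma 8 adapts the succinct encodings developed for parity games [11, 17]. The running time in Theorem 2 uses a recent preprint on explicitly given stochastic games [21]. Theorem 1 does not depend on it.

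*Paper Organization & Outline of Techniques.* Section 2 fixes the model. Section 3 states one approximation problem to which all objectives reduce. Section 4 replaces the model by one in which the level changes only polynomially often between reloads. The replacement is paid for by discarding resource at levels where the value function is almost constant. Section 5 handles reloads. It measures errors relative to *differences* from the value of the last reload state, and shows by a convex change of scale that such errors do not accumulate over trips. Sections 6 and 7 derive the main theorems. Four auxiliary lemmas are proved in the appendix.

## 2 Preliminaries

**Definition 1.** A *stochastic consumption game* is a tuple $\mathcal M=(S,A,\Delta,C,R,\mathit{cap})$. It has finite sets of states $S$ and actions $A$, a consumption function $C\colon S\times A\to\mathbb N$, reload states $R\subseteq S$, and an integer capacity $\mathit{cap}\ge1$. Each $\Delta(s,a)$ is a non-empty finite set of distributions on $S$, called *responses*. A *CMDP* is a game with one response per state and action.

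All numbers are rational and written in binary. We write $n=|S|$ and let $p$ be the least positive transition probability. The game is *decreasing* if every cycle of its transition graph has positive consumption.

A *configuration* is a pair $c=(s,e)$ with $e\in\{0,\dots,\mathit{cap}\}$, where $e=\mathit{cap}$ if $s\in R$. We identify $r\in R$ with $(r,\mathit{cap})$. At $(s,e)$ the controller picks an action $a$, and the resource is exhausted if $C(s,a)>e$. Otherwise the adversary picks a response, from which a state $t$ is drawn. The next level is $\mathit{cap}$ if $t\in R$, and $e-C(s,a)$ otherwise. For CMDPs this is the semantics of [5], with the refill recorded on arrival. Strategies may use history and randomization.

For a function $F$ on configurations, $\mathbb E_{c,a}F$ is its expected value after $a$ is played at $c$. An inequality containing this expression is asserted for every response.

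We use standard facts about finite models [3, 12]. Stochastic games with non-negative terminal payoffs have memoryless strategies that are optimal from every position. For MDPs, these strategies and the values are computable by linear programming. In an MDP, the states and actions used infinitely often almost surely form an end component. The maximal probability of a Büchi objective is the maximal probability of reaching its almost-sure winning set.

By [21], the positions of non-negative value in an explicit turn-based stochastic mean-payoff game of encoding length $m$ can be computed in time $2^{O(\log^2m)}$. Making terminal positions absorbing and using binary search, we can compute exact values for terminal payoffs within the same bound.

### 2.1 Regions, Selectors, and Objectives

Let $X$ be a set of configurations. An *$X$-action* at $c\in X$ is an affordable action all of whose successors lie in $X$. We call $X$ a *region* if it is upward closed in the level and each of its configurations has an $X$-action. A region is represented by one threshold per state. An $X$-action remains one at all higher levels.

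For a CMDP and $T\subseteq S$, let $\mathrm{AS}(T)$ be the set of configurations from which a safe strategy visits $T$ infinitely often with probability 1. This is a region, and such a strategy uses only $\mathrm{AS}(T)$-actions. By [5, Theorem 1], membership in $\mathrm{AS}(T)$ is decidable in polynomial time for decreasing CMDPs, so binary search gives the thresholds. In particular, we can compute the region $\mathrm{Safe}=\mathrm{AS}(S)$. For a game, $\mathrm{Safe}$ is computed by averaging the responses of each action into one distribution.

A *counter selector* $\Sigma$ partitions the levels of each state into intervals and assigns an action to each interval. A randomized selector assigns distributions over actions. A *piecewise affine* function on configurations is represented in the same way, with a rational affine function on each interval. Maxima and minima of a list of such functions are computable in polynomial time, as are selectors defined by comparing them.

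*Objectives.* Given rewards $\rho\colon S\times A\to[0,1]$, let $\rho_t$ be the reward of step $t$. The *discounted payoff* with parameter $\gamma\in(0,1)$ is $\sum_{t\ge0}\gamma(1-\gamma)^t\rho_t$. The *mean payoff* is $\liminf_k\frac1k\sum_{t<k}\rho_t$. The *cost of reaching $T$* is the sum of the costs incurred before the first visit to $T$. We express guarantees through
$$\mathrm{low}_\varepsilon(v)=v-\varepsilon\min(v,1-v),$$
which is increasing, convex and 2-Lipschitz on $\mathbb R$.

*Example.* At a state $s$, let action $a$ start a chain of $k$ fair coin tosses that ends in the target, where heads in toss $i$ consumes $2^i$ units. Action $b$ consumes one unit, reaches the target at once with probability $2^{-k-1}$, and otherwise starts the same chain. The target is safe, and a free action into a safe trap is always available. For $1\le e\le2^{k+1}-2$, action $a$ is strictly better at even levels $e$ and action $b$ at odd ones. So a selector that is optimal at all levels has exponential size.

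The next observation is essentially from [5].

**Lemma 1.** *Consider a sequence of configurations whose level increases only on entering a reload state. If no state recurs at the same or a lower level, the sequence has at most $n^2$ elements.*

*Proof.* Each reload state occurs at most once. These occurrences split the sequence into at most $|R|+1$ parts without repeated states, and $|R|+(|R|+1)(n-|R|)\le n^2$. ∎

Put $\Lambda=(2/p)^{n^2}$.

**Lemma 2.** *Let $X$ be a region of a CMDP and $T\subseteq S$. The configurations of $X$ with a path of $X$-actions to $T$ are computable in polynomial time. If all of $X$ has such paths, we can also compute a piecewise constant $Z\colon X\to[0,\Lambda]$ that vanishes on $T$, and a selector of $X$-actions that satisfies $Z(c)\ge1+\mathbb E_{c,a}Z$ outside $T$.*

We call this the *attractor selector*. It reaches $T$ in expected time at most $\Lambda$.

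## 3 Stopping Games

A *stopping game* is a stochastic consumption game, not necessarily decreasing, with three modifications.

- There are two sinks $\top$ and $\bot$. Every response gives them total probability at least some $\gamma>0$.
- Each action has a guard $\mathit{gd}(s,a)\ge C(s,a)$, possibly infinite. It is *enabled* at the levels $e\ge\mathit{gd}(s,a)$.
- The controller may always *resign*, which leads to $\bot$.

Here we also admit configurations $(r,e)$ with $r\in R$ and $e<\mathit{cap}$, although no step leads to them. Let $V(c)$ be the largest probability of reaching $\top$ that the controller can guarantee from $c$. It is the unique solution of the Bellman equations, and value iteration shows that $V(s,e)$ is non-decreasing in $e$.

**Definition 2.** An *$\omega$-certificate* consists of a selector $\Sigma$ and a piecewise affine function $W$ with values in $[0,1]$, where $W(\top)=1$ and $W(\bot)=0$. Whenever $W(c)>0$, the action $a=\Sigma(c)$ must be enabled and satisfy $W(c)\le\mathbb E_{c,a}W+\omega$.

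**Theorem 3.** *Given a stopping game, a configuration $c_0$ and $\varepsilon,\omega\in(0,\frac12]$, one can compute an $\omega$-certificate with*
$$W(c_0)\ge\mathrm{low}_\varepsilon(V(c_0))-\omega .$$
*Let $m$ be the input size plus $1/\varepsilon+\log(1/\omega)$. The running time is polynomial in $m$ if every action has one response, and $2^{O(\log^2m)}$ in general.*

We apply the theorem as follows. For a region $X$ of $\mathcal M$ and rewards $\rho$, let $\mathcal M_\gamma(X,\rho)$ be the stopping game whose guards enable exactly the $X$-actions. A step leads to $\top$ with probability $\gamma\rho(s,a)$, leads to $\bot$ with probability $\gamma(1-\rho(s,a))$, and otherwise proceeds as in $\mathcal M$. Its value on $X$ is the optimal discounted payoff using $X$-actions.

Take an $\omega$-certificate for this game, and let $\Sigma$ play any $X$-action where $W=0$. With expectations taken in $\mathcal M$, we have
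$$W(c)\le\gamma\rho(c,a)+(1-\gamma)\,\mathbb E_{c,a}W+\omega\qquad(c\in X,\ a=\Sigma(c)).\tag{1}$$
Iterating (1) shows that $\Sigma$ earns a discounted payoff of at least $W(c_0)-\omega/\gamma$. With $X=\mathrm{Safe}$ and $\omega=\gamma\tau/2$, this gives the discounted cases of Theorems 1 and 2.

### 3.1 Excursions and Rounding

Until the end of Section 5 we fix a stopping game and prove Theorem 3.

We may assume that $c_0$ is a reload state $r_0$. Indeed, for $c_0=(s_0,e_0)$, add a reload state $r_0$ that has the actions of $s_0$, with consumptions and guards increased by $\mathit{cap}-e_0$. It behaves exactly like $c_0$. If the resulting certificate has $W(r_0)>W(c_0)$, copy the value and action of $r_0$ to $c_0$. This preserves all inequalities.

Call $O=R\cup\{\top,\bot\}$ the set of *exits*, and write $v_o=V(o)$. An *excursion* is a play that ends with the first step entering an exit. For $d\colon O\to\mathbb R$, let $\mathrm{val}^{\mathcal G}_c(d)$ be the value of an excursion from $c$ in a game $\mathcal G$ when exit $o$ pays $d(o)$. Every vector $x\in[0,1]^R$ is extended by $x_\top=1$ and $x_\bot=0$.

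With $n$ the number of states of the stopping game, set
$$\delta=\frac{\varepsilon}{14n},\qquad\mu=1+\delta,\qquad\xi=\frac{\gamma\omega}{50}.$$
Then $\mu^{7n}\le1+\varepsilon\le2$. For $\lambda\ge1$ define
$$f_\lambda(u)=\min(\lambda u,u/\lambda),\qquad g_\lambda(u)=\max(\lambda u,u/\lambda).$$
These maps are increasing, positively homogeneous, $\lambda$-Lipschitz and mutually inverse, and $f_\lambda\circ f_{\lambda'}=f_{\lambda\lambda'}$. The map $f_\lambda$ shrinks gains and enlarges losses. The next lemma gives a scale on which $k$ successive roundings cost about as much as one application of $f_\mu$.

**Lemma 3.** *For each $k\ge1$ there are a set $\Theta_k\subseteq[-1,1]$, computable in time polynomial in $k$, $1/\delta$ and $\log(1/\xi)$, and a concave increasing bijection $\varphi$ of $\mathbb R$ with $\varphi(u)\le u$, such that:*

*(i) for $u\in[-1,1]$, the largest element $\lfloor u\rfloor_k$ of $\Theta_k$ not exceeding $u$ exists and is at least $\varphi(u)$;*

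*(ii) the iterates satisfy $\varphi^k(u)\ge f_\mu(u)-\xi$ and $\varphi^{-k}(u)\le g_\mu(u)+2\xi$.*

## 4 Bounded Charging

We construct a game $\mathcal N$ in which small consumptions are replaced by rare charges of size $2^j$. The controller chooses the *phase* $j$ and pays a deposit $D_j$ that covers the fluctuations. The parameters are
$$J=\lceil\log_2(\mathit{cap}+1)\rceil,\qquad B=n|\Theta_J|,\qquad K=224B\lceil\log_2(2J/\xi)\rceil,$$
$$H=6BK+1,\qquad D_j=K2^j,\qquad\eta=\frac1{56B},\qquad\alpha=1+\eta,\qquad\beta=\frac1{1-\eta^2}.$$
Since $\alpha\ge\exp(\eta/2)$, $\beta\le\exp(2\eta^2)$ and $H\le7BK$, we have
$$\beta^H\alpha^{-K}\le\exp(-K\eta/4)\le\frac{\xi}{2J}.\tag{2}$$

The states of $\mathcal N$ are triples $(s,j,i)$ with $0\le j\le J$ and $0\le i\le H$, where $i$ counts the positive charges of the current phase. A reload state $r$ occurs only as $(r,0,0)$. At $(s,j,i)$ with level $z$, the controller either resigns or makes a move as follows.

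1. It picks an action $a$ and a phase $j'$ with $j\le j'\le J$. Put $(z',i')=(z,i)$ if $j'=j$, and $(z',i')=(z-D_{j'},0)$ otherwise. The move is enabled if $z'\ge\mathit{gd}(s,a)$ and $i'<H$.
2. The adversary picks a response in $\Delta(s,a)$, and a successor $t$ is drawn.
3. Let $h=2^{j'}$. If $C(s,a)\ge h$, the step is *large* and the charge is $C(s,a)$. Otherwise the step is *small*, and the charge is $h$ with probability $C(s,a)/h$ and $0$ otherwise, independently of $t$.
4. If $t$ is an exit, the play moves to that exit. Otherwise it moves to $(t,j',i'')$ with level $z'$ minus the charge. Here $i''=i'+1$ if the charge is positive, and $i''=i'$ if not. If this level is negative, the play moves to $\bot$ instead.

The *rank* of $(s,j,i)$ is $j(H+1)+i$. It is at most $L=J(H+1)+H$, which is polynomial in $m$. Within an excursion the rank never decreases, and the level changes only when the rank increases.

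### 4.1 Simulating an Optimal Strategy

**Lemma 4.** *Let $r\in R$ and $d(o)=v_o-v_r$. The controller has an excursion strategy from $r$ in $\mathcal N$ that guarantees $\mathbb E[g_\mu(d(o))]\ge-3\xi$, where $o$ is the exit reached.*

*Proof.* Use Lemma 3 with $k=J$, and put $U=V-v_r$. Call a level $e$ a *breakpoint* if $e=0$, or if $\lfloor U(s,e)\rfloor_J\ne\lfloor U(s,e-1)\rfloor_J$ for some $s$. By monotonicity there are at most $B$ breakpoints.

The controller maintains a *shadow level* $e$, initially $\mathit{cap}$. At a state $(s,j,i)$ it takes the largest $j'\in\{j+1,\dots,J\}$ for which $(e-2D_{j'},e]$ contains no breakpoint, and lowers $e$ by $2D_{j'}$. We call this a *jump*. If there is no such $j'$, it takes $j'=j$. It then makes an optimal choice for $(s,e)$ in the original game, using phase $j'$. If that choice is an action $a$, it lowers $e$ by $C(s,a)$.

Within a phase, with $h=2^j$, let $\nu$ be the number of positive charges at small steps so far. Let $\bar\nu$ be the sum of $C(s,a)/h$ over all small steps so far. An *overrun* occurs when $\nu>\bar\nu+K$. After an overrun the controller resigns, unless the excursion has already ended.

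*The moves are enabled.* By the choice of $j'$, each step of phase $j$ starts at a shadow level in $[b,b+4D_j)$ for some breakpoint $b$. For $j=J$ this holds with $b=0$. To a step that starts at $e$, assign the integers in $(e-\min(C(s,a),h),\,e]$. These sets are disjoint, and they lie in the union of the intervals $(b-h,\,b+4D_j)$. Summing over the steps of the phase gives
$$\sum\min\bigl(C(s,a)/h,\,1\bigr)\le B(4K+1)\le5BK.\tag{3}$$
So, before an overrun, the phase has at most $5BK+K<H$ positive charges.

In phase 0 the level $z$ equals $e$. A jump to phase $j$ increases $z-e$ by $D_j$. By induction over the phases, during phase $j\ge1$ we have $z-e\ge h(K+\bar\nu-\nu)$, which is non-negative until an overrun. Hence the guards are met.

*Overruns are rare.* Within a phase, $\alpha^\nu\exp(-\eta\bar\nu)$ is a non-negative supermartingale that starts at 1, because $1+q\eta\le\exp(q\eta)$. By (3), $\bar\nu\le H$. Since $\ln\alpha\ge\eta-\eta^2$, at an overrun the supermartingale is at least $\alpha^K\exp(-\eta^2H)\ge\alpha^K\beta^{-H}$. The maximal inequality and (2) bound the probability of this by $\xi/(2J)$. Phase 0 has no overruns, so the total probability of an overrun is at most $\xi/2$.

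*The payoff.* Consider the potential $\varphi^{-l}(U(s,e))$, where $l\le J$ is the number of jumps so far. It starts at 0. A jump preserves $\lfloor U(s,e)\rfloor_J$, so the new value of $U$ is at least $\varphi$ of the old one, and the potential does not decrease. An optimal choice does not decrease $U$ in expectation, and $\varphi^{-l}$ is convex and increasing. Thus the potential is a bounded submartingale.

Stop it when the shadow play reaches an exit or an overrun occurs. In the first case it is at most $g_\mu(d(o))+2\xi$. In the second case the actual exit is $\bot$, and $U\le d(\bot)+1$, so it is at most $g_\mu(d(\bot))+2+2\xi$. Taking expectations gives $0\le\mathbb E[g_\mu(d(o))]+2\xi+\xi$. ∎

### 4.2 Extracting a Counter Selector

A *grid* is a set $G$ of levels that contains $0$ and $\mathit{cap}$. Let $\mathcal N[G]$ be $\mathcal N$ with the level rounded down to $G$ after every step. This is an explicit game of size polynomial in $m$ and $|G|$.

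If $G'\subseteq G$, a strategy for $\mathcal N[G']$ can be followed in $\mathcal N[G]$ with the same exit distribution. The controller tracks the lower level it would have had, and resigns if that level becomes negative.

**Lemma 5.** *From the values of $\mathcal N[G]$ one can compute, in polynomial time, a $\xi$-certificate for the original game in which $W(r_0)$ is at least the value of $r_0$ in $\mathcal N[G]$.*

*Proof.* Let $Y(q,z)$ be the value of $\mathcal N[G]$ at state $q$ with $z$ rounded down to $G$, and let $Y(q,z)=0$ for $z<0$. We subtract from $Y$ a penalty that depends on the *buffer* $y=e-z$ between the real level and the level in $\mathcal N$.

Let $\chi$ be the piecewise linear interpolation of $k\mapsto\alpha^{-k}$ on the integers. It is convex and decreasing, and $\chi(u+1)=\chi(u)/\alpha$. For $j\ge1$ put
$$\Pi_{j,i}(y)=2\beta^{H-i}\chi(y/2^j),\qquad\pi_{j,i}(y)=\max\bigl(0,\Pi_{j,i}(y)-\xi\bigr).$$
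Let $\pi_{0,i}(y)$ be $0$ for $y\ge0$ and $1$ for $y<0$. All penalties are non-increasing in $y$ and $i$, and they are at least 1 for $y<0$. By (2), $\pi_{j,i}(y)=0$ for $y\ge D_j$.

We claim that, starting from a non-negative buffer, a move raises the expected penalty by at most $\xi$. A deposit makes the penalty zero. A large step leaves the buffer unchanged, as does every step of phase 0. For a small step in a phase $j\ge1$, put $u=y/2^j$ and $q=C(s,a)/2^j$. Convexity gives $\chi(u-q)\le(1+q\eta)\chi(u)$. Since $1/(\alpha\beta)=1-\eta$, the expected new value of $\Pi$ is
$$2\beta^{H-i}\chi(u-q)\Bigl(1-q+\frac q{\alpha\beta}\Bigr)\le\Pi_{j,i}(y)\,(1+q\eta)(1-q\eta)\le\Pi_{j,i}(y).$$
The claim follows from $\pi\le\Pi\le\pi+\xi$.

Now define
$$W(s,e)=\max\Bigl(0,\ \max_{j,\,i,\,z\in G}\bigl[Y((s,j,i),z)-\pi_{j,i}(e-z)\bigr]\Bigr).$$
Then $W(s,e)$ is at least the bracket for every integer $z\le\mathit{cap}$. For $z<0$ the bracket is non-positive, and otherwise rounding $z$ down only lowers the penalty.

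If $W(s,e)>0$, take a maximizing triple $(j,i,z)$ and an optimal move $(a,j')$ of $\mathcal N[G]$ at that position, and let $\Sigma$ select $a$. The penalty is below 1, so $e\ge z\ge\mathit{gd}(s,a)$. Couple the real step with this move. For every response, the expected next value of $Y$ is at least the current one, and $W\ge Y$ at the exits. The claim therefore gives $\mathbb E_{(s,e),a}W\ge W(s,e)-\xi$.

Each bracket matters only for $e\ge z$, where it has at most $K+1$ affine pieces of polynomial bit size. Hence $W$ and $\Sigma$ are computable in polynomial time. ∎

## 5 Reloads

It remains to find a grid of polynomial size for which $r_0$ has value at least $\mathrm{low}_\varepsilon(v_{r_0})-\omega$ in $\mathcal N[G]$. The right grid depends on the unknown values of the reload states. We first evaluate a guess $x$ for these values and then search over the guesses.

### 5.1 Evaluating One Excursion

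**Lemma 6.** *Let $x\in[0,1]^R$, $r\in R$ and $d(o)=x_o-x_r$. One can compute a number $\mathrm{est}_r(x)$ and a grid $G_r(x)$ such that*
$$\mathrm{val}_r^{\mathcal N}(f_\mu\circ d)-\xi\ \le\ \mathrm{est}_r(x)\ \le\ \mathrm{val}_r^{\mathcal N[G_r(x)]}(d).$$
*The size of the grid is polynomial in $m$. The computation takes polynomial time and solves polynomially many explicit games of polynomial size. These are MDPs if every action has one response.*

*Proof.* Use Lemma 3 with $k=L+2$. We define $\hat U(q,z)\in\Theta_k$ by downward induction on the rank $\ell$ of $q$.

Fix a level $z$, and consider the play for as long as it stays in rank $\ell$ and enters no exit. Its level remains $z$. Pay $\lfloor d(o)\rfloor_k$ on entering an exit $o$, and pay $\hat U(c)$ on entering a configuration $c$ of higher rank. This is an explicit game of polynomial size that ends almost surely. Let $\hat U(q,z)$ be its value at $q$, rounded down to $\Theta_k$.

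Since the controller can resign, $\hat U\ge\lfloor d(\bot)\rfloor_k$. By induction, a higher $z$ therefore gives no smaller payments, and it enables no fewer moves. So $\hat U(q,\cdot)$ is non-decreasing. It has at most $|\Theta_k|$ steps, which we locate by binary search. Let $G_r(x)$ consist of $0$, $\mathit{cap}$ and all $z$ with $\hat U(q,z)>\hat U(q,z-1)$ for some $q$. Put $\mathrm{est}_r(x)=\hat U(r,\mathit{cap})$.

Rounding a level down to this grid does not change $\hat U$, and values were only rounded down. Induction on the rank gives the upper bound.

For the lower bound, we show that $\hat U(c)\ge\mathrm{val}^{\mathcal N}_c(\varphi^{k-\ell}\circ d)$ for $c$ of rank $\ell$. By induction and $\varphi(u)\le u$, the value before rounding is at least $\mathrm{val}^{\mathcal N}_c(\varphi^{k-\ell-1}\circ d)$. After rounding it is at least $\varphi$ of this number. Jensen's inequality gives $\varphi(\mathrm{val}_c(d'))\ge\mathrm{val}_c(\varphi\circ d')$ for every $d'$, which completes the induction. Now apply Lemma 3(ii) at rank 0. ∎

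### 5.2 Errors Do Not Accumulate

A convex change of scale favours gains over losses. One small kink at the value of each reload state pays for the errors of all excursions from that state, however many there are.

**Lemma 7.** *Let $\zeta=20\xi/\gamma=2\omega/5$. There is a vector $y\in[0,1]^R$ with the following properties.*

*(i) For every $r$, we have $y_r\ge\mu^{-6n}v_r-\zeta$ and $1-y_r\le\mu^{6n}(1-v_r)+\zeta$.*

*(ii) If $y_r>0$, and $x\in[0,1]^R$ satisfies $x_o-x_r\ge f_\mu(y_o-y_r)-\xi$ for all $o\in O$, then $\mathrm{est}_r(x)>0$.*

*Proof.* Let $\Psi\colon\mathbb R\to\mathbb R$ be the convex piecewise linear function with $\Psi(0)=0$ and $\Psi(1)=1$ whose slope is multiplied by $\mu^6$ at each point of $\{v_r:r\in R\}$ and is constant elsewhere. All its slopes lie in $[\mu^{-6n},\mu^{6n}]$. Put $y_r=\max(0,\Psi(v_r)-\zeta)$. Then (i) holds.

For (ii), let $\theta\le2$ be the geometric mean of the two slopes at $v_r$. Convexity gives $\Psi(u)-\Psi(v_r)\ge\theta\,g_{\mu^3}(u-v_r)$ for all $u$. Since $y_r>0$, it follows that
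$$y_o-y_r\ge\theta\,g_{\mu^3}(v_o-v_r)+\zeta\cdot\mathbf 1[o\text{ is a sink}].$$
We have $f_{\mu^2}\circ g_{\mu^3}=g_\mu$, and both slopes of $f_{\mu^2}$ are at least $\frac12$. Hence
$$f_\mu(x_o-x_r)-\xi\ \ge\ f_{\mu^2}(y_o-y_r)-3\xi\ \ge\ \theta\,g_\mu(v_o-v_r)+\tfrac\zeta2\cdot\mathbf 1[o\text{ is a sink}]-3\xi .$$
Take expectations under the strategy of Lemma 4. Its first step reaches a sink with probability at least $\gamma$. By Lemma 6,
$$\mathrm{est}_r(x)\ge-6\xi+\gamma\zeta/2-3\xi=\xi>0.\qquad∎$$

The vector $y$ is used only in the analysis.

### 5.3 Solving MDPs

Suppose that every action has one response. Call $x\in[0,1]^R$ *stable* if $\mathrm{est}_r(x)\le0$ for all $r$.

Every stable $x$ satisfies $x\ge y$. Otherwise, choose $r$ that maximizes $y_r-x_r>0$. Then $y_r>0$, and $x_o-x_r\ge y_o-y_r\ge f_\mu(y_o-y_r)$ for all exits $o$. This contradicts Lemma 7(ii).

If $\mathrm{est}_r(x)>0$, we solve the excursion problem for $d(o)=x_o-x_r$ in $\mathcal N[G_r(x)]$ and compute the exit distribution $P$ of an optimal memoryless strategy. By Lemma 6, $x$ violates the linear inequality
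$$x_r\ge\sum_{o\in O}P(o)\,x_o.\tag{4}$$
Its encoding length is bounded by a polynomial in $m$ that does not depend on $x$.

We use the following form of the ellipsoid method [14, Theorem 6.4.1]. Given a strong separation oracle for a polyhedron defined by inequalities of a known maximal encoding length, one can find a point of the polyhedron, or establish that it is empty, in oracle-polynomial time.

For a rational $t\in[0,1]$, run this algorithm as follows. Answer a query with a violated constraint among $0\le x\le1$ and $x_{r_0}\le t$, if there is one. Otherwise halt if the query is stable, and answer with (4) if it is not.

As long as we have not halted, the run is a valid run for the polytope defined by these constraints and the answers given. So it takes polynomial time. A point that it outputs must be stable: otherwise we could add an inequality (4) that excludes the point, and the run would remain valid. Hence there are two possible outcomes.

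- We find a stable $x$ with $x_{r_0}\le t$. Then $t\ge y_{r_0}$.
- The collected system is infeasible. Let $G$ be the union of the grids used, which has polynomial size. The vector of values of the reload states in $\mathcal N[G]$ satisfies every collected inequality (4), because the corresponding excursion strategies can be followed in $\mathcal N[G]$. So the value of $r_0$ in $\mathcal N[G]$ exceeds $t$.

Start with the interval $[0,1]$ and bisect, lowering the upper end in the first case and raising the lower end in the second. The upper end stays at least $y_{r_0}$, and we always have a grid whose value is at least the lower end. Once the interval has length at most $\omega/2$, Lemma 7(i) shows that this value is at least
$$y_{r_0}-\omega/2\ \ge\ \mathrm{low}_\varepsilon(v_{r_0})-\omega .$$
Lemma 5 now proves Theorem 3 for MDPs.

### 5.4 Solving Games

With an adversary, the inequalities (4) are no longer valid. However, Lemma 7(ii) depends only on the differences of coordinates, up to a relative error. A quasi-polynomial set of numbers can reproduce every pattern of differences.

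**Lemma 8.** *In time $m^{O(\log(n+2))}$ one can compute a set $\mathcal U\subseteq[0,1]$ of rationals of polynomial bit size, containing 0 and 1, with the following property. For every $y\in[0,1]^R$ there is $\hat y\in\mathcal U^R$ that vanishes wherever $y$ does and satisfies*
$$\hat y_o-\hat y_{o'}\ge f_\mu(y_o-y_{o'})-\xi\qquad\text{for all }o,o'\in O.$$

Start with $x_r=1$ for all $r$. While some $r$ has $x_r>0$ and $\mathrm{est}_r(x)\le0$, replace $x_r$ by the next smaller element of $\mathcal U$. This takes at most $n|\mathcal U|$ iterations.

Let $\hat y$ correspond to the vector $y$ of Lemma 7. Then $x\ge\hat y$ is an invariant. Indeed, if it holds and $x_r=\hat y_r>0$, then $y_r>0$ and $x_o-x_r\ge\hat y_o-\hat y_r$ for all $o$. Lemma 7(ii) gives $\mathrm{est}_r(x)>0$, so $x_r$ is not lowered.

For the final $x$, let $G=\bigcup_rG_r(x)$. From each $r$, the controller has an excursion strategy in $\mathcal N[G]$ that guarantees $\mathbb E[x_o]\ge x_r$. This follows from Lemma 6 if $x_r>0$, and it is trivial otherwise. When these strategies are concatenated, the entries of $x$ at successive exits form a bounded submartingale, and a sink is reached almost surely. So the value of $r_0$ in $\mathcal N[G]$ is at least $x_{r_0}\ge\hat y_{r_0}$.

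Lemma 8 with $o=r_0$ and $o'\in\{\bot,\top\}$, together with Lemma 7(i), gives
$$\hat y_{r_0}\ge\mu^{-7n}v_{r_0}-\zeta-\xi,\qquad1-\hat y_{r_0}\le\mu^{7n}(1-v_{r_0})+2\zeta+\xi .$$
Since $2\zeta+\xi\le\omega$, we get $\hat y_{r_0}\ge\mathrm{low}_\varepsilon(v_{r_0})-\omega$. We solve the $2^{O(\log^2m)}$ explicit games by [21] and apply Lemma 5. This completes the proof of Theorem 3. ∎

## 6 Reachability and Büchi

We return to a decreasing game $\mathcal M$ with initial configuration $c_0$. All expectations are now taken in $\mathcal M$.

A *settling problem* consists of a region $X_0$ containing $c_0$, regions $X_1,\dots,X_k\subseteq X_0$, and numbers $0=b_0\le b_1\le\dots\le b_k\le1$. Put $b(c)=\max\{b_i:c\in X_i\}$. The controller uses $X_0$-actions and may stop at any configuration $c$ to collect $b(c)$. Never stopping pays 0. Let $v$ be the value at $c_0$.

**Lemma 9.** *Some optimal strategy for the settling problem stops after at most $\Lambda$ steps in expectation, against every adversary. If all $b_i\in\{0,1\}$ and $v>0$, then $v\ge p^{n^2}$.*

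**Lemma 10.** *Suppose that each $X_i$ comes with a possibly randomized selector $\Sigma_i$ of $X_i$-actions. With one application of Theorem 3, one can compute a selector of $X_0$-actions with the following property against every adversary. Almost surely, there is an index $I$ such that the play eventually stays in $X_I$ and follows $\Sigma_I$. Moreover, $\mathbb E[b_I]\ge\mathrm{low}_\varepsilon(v)-\tau$. The selector is deterministic if all $\Sigma_i$ are.*

*Proof.* Let $\gamma=\tau/(8\Lambda)$ and $\omega=\gamma\tau/16$. For each $i$, add to $\mathcal M_\gamma(X_0,0)$ an action that is enabled on $X_i$ and leads to $\top$ with probability $b_i$ and to $\bot$ otherwise. By Lemma 9, this stopping game has value at least $v-\gamma\Lambda$. Theorem 3 gives an $\omega$-certificate $(W,\Sigma)$ with $W(c_0)\ge\mathrm{low}_\varepsilon(v)-\tau/2$. Put $F=\max(W-\tau/4,\,b)$.

Call $c\in X_0$ a *transit* configuration if $W(c)-\tau/4>b(c)$. There we play $a=\Sigma(c)$. This is not one of the added actions, since that would imply $W(c)\le b(c)+\omega$. So (1) holds with zero reward, and
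$$\mathbb E_{c,a}W\ge(1+\gamma)(W(c)-\omega)\ge W(c)+\gamma\tau/8 .$$
Hence $\mathbb E_{c,a}F\ge F(c)+\gamma\tau/8$.

At every other $c$, we follow $\Sigma_i$ for the largest $i$ with $c\in X_i$. Then $F(c)=b_i$ and the next configuration lies in $X_i$, so $F$ does not decrease.

Thus $F$ is a bounded submartingale, and the expected number of transit steps is finite. After the last one, the index $i$ never decreases, so it stabilizes at some $I$. Then $F$ converges to $b_I$, and $\mathbb E[b_I]\ge F(c_0)\ge\mathrm{low}_\varepsilon(v)-\tau$. ∎

If a tail property holds almost surely under $\Sigma_i$ from all of $X_i$, it also holds almost surely on the event $I=i$. This follows by a union bound over the time from which $\Sigma_i$ is followed.

*Proof of Theorem 1(a) and Theorem 2.* For a Büchi set $T$ in a CMDP, take $X_0=\mathrm{Safe}$, $X_1=\mathrm{AS}(T)$ and $b_1=1$. Let $\Sigma_0$ be any selector of $\mathrm{Safe}$-actions, and let $\Sigma_1$ be the attractor selector for $T$ in $X_1$. The value of this settling problem is $\mathrm{opt}$. Apply Lemma 10 with $\min(\tau,\varepsilon p^{n^2})$ in place of $\tau$. By Lemma 9, both guarantees follow after halving $\varepsilon$.

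For reachability, in a CMDP or a game, first add a reload state $\dagger$ with a self-loop of consumption 1. Redirect every action of each $t\in T$ to $\dagger$. Its new consumption is the least safe level of $t$, or $\mathit{cap}+1$ if there is none. The original configurations that were safe are exactly those that are safe now. A selector of $\mathrm{Safe}$-actions transfers back to the original model by playing any $\mathrm{Safe}$-action on $T$. Now argue as above with $X_1=\{\dagger\}$. The discounted case of Theorem 2 was proved in Section 3. ∎

## 7 Expected Cost and Mean Payoff

In this section $\mathcal M$ is a decreasing CMDP. A good discounted selector may behave badly after very many steps. We prevent this by combining it with an attractor selector.

### 7.1 Expected Cost

*Proof of Theorem 1(b).* Add $\dagger$ as above, put $T'=T\cup\{\dagger\}$, and set the costs $w$ to zero on $T'$. Let $\bar w\ge1$ bound all costs. A safe strategy of finite expected cost reaches $T'$ almost surely, so it uses only $X$-actions for $X=\mathrm{AS}(\{\dagger\})$. If $c_0\notin X$, then $\mathrm{opt}=\infty$ and any safe selector suffices. Otherwise, put
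$$\varepsilon'=\frac{\varepsilon p^n}{4n},\qquad\gamma=\frac{\varepsilon'}{\bar w\Lambda},\qquad\omega=\frac{\gamma\varepsilon'}{\bar w}.$$

Apply Theorem 3 to $\mathcal M_\gamma(X,1-w/\bar w)$, and let $F=\bar w(1-W)/\gamma$. Discounting does not increase costs, so $F(c_0)\le(1+\varepsilon)\,\mathrm{opt}+\varepsilon'$. Inequality (1) becomes
$$F(c)\ge w(c,a)+(1-\gamma)\,\mathbb E_{c,a}F-\varepsilon'.$$
Take $Z$ from Lemma 2 for $X$ and $T'$, and put $F^*=\min(F,\bar wZ)$. Follow $\Sigma$ where $F<\bar wZ$, and follow the attractor selector elsewhere. Since $0\le F^*\le\bar w\Lambda$, in both cases
$$F^*(c)\ge w(c,a)-2\varepsilon'+\mathbb E_{c,a}F^*\qquad\text{outside }T'.$$

Any $n$ consecutive steps outside $T'$ have positive cost. So a path of cost $u$ has at most $n(u+1)$ such steps. Summing the last inequality over the first $k$ steps before $T'$ and letting $k\to\infty$, we bound the expected cost by
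$$\frac{F^*(c_0)+2n\varepsilon'}{1-2n\varepsilon'}\ \le\ \frac{(1+\varepsilon)\,\mathrm{opt}+\frac34\varepsilon p^n}{1-\varepsilon/2}.$$

The first costly step of a path is among its first $n$ steps. Hence a deterministic strategy has expected cost 0 or at least $p^n$. Randomized strategies are mixtures of deterministic ones, so the same holds for $\mathrm{opt}$. If $\mathrm{opt}=0$, our bound is below $p^n$, and the selector has cost 0. Otherwise the bound is at most $(1+4\varepsilon)\,\mathrm{opt}$, and we rescale $\varepsilon$. ∎

### 7.2 Mean Payoff

*Proof of Theorem 1(c).* We optimize subject to visiting $T$ infinitely often almost surely. The unconstrained problem is the case $T=S$. Put
$$\Lambda'=\Lambda+n(\mathit{cap}+1),\qquad\gamma=\frac{\tau}{6\Lambda'},\qquad\omega=\frac{\gamma\tau}6 .$$
For $r\in R$, let $X_r=\mathrm{AS}(\{r\})$. If $r\in X_r$, let $E_r$ be the set of configurations reachable from $r$ by $X_r$-actions. Call $r$ *relevant* if $r\in X_r$ and $E_r$ meets $T$. This is decidable in polynomial time by Lemma 2. For relevant $r$ we have $X_r\subseteq\mathrm{AS}(T)$, since playing uniformly random $X_r$-actions visits all of $E_r$ infinitely often.

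*A selector for each relevant $r$.* Let $V_r$ be the value function of $\mathcal M_\gamma(X_r,\rho)$. Apply Theorem 3 to this game with initial configuration $r$, obtaining $(W,\Sigma)$. Take $Z$ from Lemma 2 for $X_r$ and $\{r\}$, and put $W^*=\max(W,\,W(r)-\gamma Z)$.

Follow $\Sigma$ where $W^*=W$, which includes $r$. Elsewhere follow the attractor selector, for which
$$(1-\gamma)\,\mathbb E_{c,a}W^*\ge\mathbb E_{c,a}W^*-\gamma\ge W^*(c).$$
So $W^*$ satisfies (1) throughout $X_r$. If $T\ne S$, replace the selected action with probability $\omega$ by a uniformly random $X_r$-action. Then $T$ is visited infinitely often almost surely, and (1) holds on average with $2\omega$ in place of $\omega$. Call the resulting selector $\Sigma_r$.

Average (1) over the stationary distribution of any recurrent class of $\Sigma_r$. This shows that, from all of $X_r$, the mean payoff is almost surely at least
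$$b_r=\max\bigl(0,\ W(r)-\gamma\Lambda-2\omega/\gamma\bigr).$$

*A bound for every strategy.* We first show that $V_r\le V_r(r)+\gamma\Lambda'$ on $E_r$. Since $\mathcal M$ is decreasing, a play of $X_r$-actions from $c\in E_r$ enters a reload state $r'\in E_r$ within $n(\mathit{cap}+1)$ steps. Thus $V_r(c)\le\gamma n(\mathit{cap}+1)+\max_{r'}V_r(r')$. Each such $r'$ is reachable from all of $X_r$ by way of $r$, so Lemma 2 gives $V_r(r)\ge V_r(r')-\gamma\Lambda$.

Now take any safe strategy that satisfies the constraint, and let $\mathit{MP}$ be the mean payoff of its run. Almost surely, the run ends up in an end component that meets $T$ and contains a reload state $r$. This $r$ is relevant, and the component lies in $E_r$ and uses only $X_r$-actions. From then on, the Bellman inequality gives
$$\gamma\rho_t\le V_r(c_t)-\mathbb E_{c_t,a_t}V_r+\gamma\max_{E_r}V_r .$$
The averages of $V_r(c_t)-\mathbb E_{c_t,a_t}V_r$ tend to 0 almost surely, by the strong law for bounded martingale differences. So $\mathit{MP}\le V_r(r)+\gamma\Lambda'$. Together with $W(r)\ge\mathrm{low}_\varepsilon(V_r(r))-\omega$, this yields
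$$\mathrm{low}_\varepsilon(\mathit{MP})\le b_r+3\gamma\Lambda'+3\omega/\gamma=b_r+\tau .$$

*Choosing where to settle.* Consider the settling problem with $X_0=\mathrm{AS}(T)$ and the pairs $(X_r,b_r)$ for relevant $r$. Its value function dominates $b$ and is a bounded supermartingale under the strategy just considered. By convexity of $\mathrm{low}_\varepsilon$,
$$v\ \ge\ \mathbb E\bigl[\limsup_t b(c_t)\bigr]\ \ge\ \mathbb E[\mathrm{low}_\varepsilon(\mathit{MP})]-\tau\ \ge\ \mathrm{low}_\varepsilon(\mathbb E[\mathit{MP}])-\tau .$$
Hence $v\ge\mathrm{low}_\varepsilon(\mathrm{opt})-\tau$.

Apply Lemma 10 with the selectors $\Sigma_r$, and let $\Sigma_0$ be the attractor selector for $T$. The result satisfies the Büchi constraint. Its expected mean payoff is at least $\mathrm{low}_\varepsilon(v)-\tau$, and therefore at least $\mathrm{opt}-3\varepsilon\min(\mathrm{opt},1-\mathrm{opt})-3\tau$. Rescaling $\varepsilon$ and $\tau$ completes the proof. ∎

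## 8 Conclusion & Future Work

Probabilities, expected costs and long-run averages in CMDPs can be optimized to any inverse-polynomial accuracy in polynomial time, with no extra capacity. Counter selectors of polynomial size suffice for all these objectives. The polynomials in our bounds have high degree, and we have not implemented the algorithms. We leave open a polynomial-time scheme for games, Büchi and mean-payoff objectives in games, and models with partial recharging.

# Technical Appendix

## A Proofs

The facts about martingales used here and in the main text can be found in [7].

### A.1 Proof of Lemma 2

Let $\mathrm{dist}(c)$ be the length of a shortest path of $X$-actions from $c$ to $T$. It is non-increasing in the level. So no state recurs at the same or a lower level on a shortest path, and finite distances are below $n^2$ by Lemma 1.

The sets $\{c:\mathrm{dist}(c)\le k\}$ are upward closed. Given the thresholds for $k$, membership for $k+1$ is a one-step test, and binary search gives the next thresholds.

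Put $Z(c)=\Lambda\bigl(1-(p/2)^{\mathrm{dist}(c)}\bigr)$. On $T$, select any $X$-action. On an interval of levels with distance $k\ge1$, select an action that starts a shortest path from the lowest level of the interval. Throughout the interval, this action lowers the distance with probability at least $p$. Hence
$$\mathbb E_{c,a}Z\le\Lambda-p\Lambda(p/2)^{k-1}=Z(c)-\Lambda(p/2)^k\le Z(c)-1.\qquad∎$$

### A.2 Proof of Lemma 3

Let $\lambda=1+\delta/(2k)$ and $\xi_0=\xi/(2k)$, so that $\lambda^k\le\mu\le2$. Let $\Theta_k$ consist of $-1$, $0$ and the numbers $\pm\xi_0\lambda^i$ with $i\ge0$ that lie in $[-1,1]$. It has $O((k/\delta)\log(k/\xi))$ elements. Put $\varphi(u)=f_\lambda(u)-\xi_0$.

If $|u|\ge\xi_0$, then $\lfloor u\rfloor_k\ge f_\lambda(u)$. Otherwise $\lfloor u\rfloor_k\ge u-\xi_0$. This gives (i).

Since $f_\lambda$ is $\lambda$-Lipschitz, induction gives
$$\varphi^k(u)\ge f_{\lambda^k}(u)-\xi_0(1+\lambda+\dots+\lambda^{k-1})\ge f_\mu(u)-\xi .$$
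Inverting this, we get $\varphi^{-k}(u)\le g_\mu(u+\xi)\le g_\mu(u)+2\xi$. ∎

### A.3 Proof of Lemma 8

Let $b=\lceil\log_2(2/\xi)\rceil$. A *float* is a number $k2^t$ with integers $k,t$ such that $|k|\le4(n+2)/\delta$ and $\delta2^{-b-1}\le2^t\le1$. There are polynomially many floats.

Let $P\subseteq[0,1]$ consist of $l\le n+2$ multiples of $2^{-b}$. We claim that $P$ has an order-preserving image with three properties: it contains 0, each of its points is a sum of at most $\log_2l$ floats, and each gap between neighbours is stretched by a factor in $[1,\mu]$.

A single point is mapped to 0. Otherwise, split $P$ at a largest gap $\Gamma$, and take images of the two parts by induction. Keep the image of a part with at least $l/2$ points. Translate the other image so that the two are in the correct order and the gap between them lies in $[\Gamma,\mu\Gamma]$.

The admissible translations form an interval of length $\delta\Gamma$. Both images contain 0, so these translations have absolute value at most $\mu\,\mathrm{diam}(P)\le2l\Gamma$. Choose $t$ with $\delta\Gamma/2<2^t\le\delta\Gamma$. The interval contains a multiple of $2^t$, and this multiple is a float. The translated part has at most $l/2$ points, so the claim follows.

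Let $\mathcal U$ consist of all numbers $(u-u')/(u''-u')\in[0,1]$, where $u$, $u'$ and $u''>u'$ are sums of at most $\log_2(n+2)$ floats. Given $y$, round its coordinates down to multiples of $2^{-b}$. This changes each difference by at most $\xi/2$. Apply the claim to the rounded coordinates together with 0 and 1, and rescale the image affinely to $[0,1]$. Each difference is then multiplied by a factor in $[1/\mu,\mu]$. Since $f_\mu$ is 2-Lipschitz, the resulting $\hat y$ has the required properties. ∎

### A.4 Proof of Lemma 9

Let $V\ge b$ be the value function of the settling problem. Both $V$ and $b$ are non-decreasing in the level. A *drop* replaces $(s,e)$ by a configuration $(s,e')\in X_0$ with $e'\le e$ and the same value.

Configurations with $V=b$ have *height* 0. Any other configuration $c$ has height at most $k+1$ if, after a drop, there is an $X_0$-action for which every response satisfies two conditions:

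1. the expected next value is at least $V(c)$;
2. some successor has value at least $V(c)$ and height at most $k$.

The height is the least such bound, or $\infty$ if there is none. If $c$ drops to $c'$, the height of $c$ is at most that of $c'$.

All heights are finite. Suppose not, and let $Q$ be the set of configurations of infinite height that have the largest value $u$ among such configurations. On $Q$ we have $u>b\ge0$. A memoryless optimal strategy therefore does not stop on $Q$, and its action satisfies condition 1. Some response must violate condition 2. Under that response, every successor of value at least $u$ lies in $Q$. By condition 1, all successors then lie in $Q$. So the adversary can prevent stopping forever, which contradicts $u>0$.

From a configuration of height $k\ge1$, a witnessing drop and action have a successor of height exactly $k-1$ and no smaller value. Repeating this gives a sequence with strictly decreasing heights and non-decreasing values. If a state recurred in it at the same or a lower level, the first occurrence could drop to the second, which contradicts the decrease in height. By Lemma 1, all heights are below $n^2$.

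Let the controller simulate the witnessing drops on an imagined level, play the witnessing actions, and stop at height 0. From every configuration, it stops within $n^2$ steps with probability at least $p^{n^2}$. So its expected stopping time is at most $n^2p^{-n^2}\le\Lambda$. The imagined value is a bounded submartingale, and the amount collected is at least its final value. Hence the strategy is optimal.

Finally, with probability at least $p^{n^2}$, the strategy stops at a value of at least $v$. If $v>0$ and all $b_i\in\{0,1\}$, it collects 1 there, so $v\ge p^{n^2}$. ∎
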